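\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}

\title[A short proof of the MBP for a linear BDF2 scheme]
{A short proof of the maximum bound principle for a linear second-order BDF
scheme for the Allen-Cahn equation with arbitrary time-step ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the discrete maximum bound principle
of Hou, Ju and Qiao for their linear variable-step BDF2 scheme for the
Allen-Cahn equation with a general mobility. Kernel recombination is replaced
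by one pointwise inequality between consecutive time levels, which limits how
fast the solution can approach $\pm1$. The argument also yields a stronger
theorem: the restrictions on the time-step ratios and on the first step are
removed, and the remaining step size constraint is relaxed. The same inequality
gives second-order convergence in the $L^\infty$ norm for arbitrary ratios. An
example shows that the constant in the step size constraint cannot be increased.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Allen-Cahn equation with a general mobility,
\begin{equation}\label{prob}
\phi_t=-M(\phi)\mu,\qquad \mu=-\varepsilon^2\Delta\phi+F'(\phi)
\qquad\text{in }\Omega\times(0,T],
\end{equation}
under homogeneous Neumann or periodic boundary conditions. Here
$\varepsilon>0$, $F(\phi)=\frac14(1-\phi^2)^2$, and the mobility $M$ is
continuously differentiable and nonnegative on $[-1,1]$. Solutions dissipate
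the energy $\int_\Omega(\frac{\varepsilon^2}{2}|\nabla\phi|^2+F(\phi))$, and
they stay in $[-1,1]$ if they start there \cite{STY16}. The second property is
the maximum bound principle (MBP). A discrete MBP is especially valuable for a
mobility such as $1-\phi^2$, which is negative outside $[-1,1]$.

For one-step methods the discrete MBP is well understood. Tang and Yang
\cite{TY16} and Shen et al.\ \cite{STY16} proved it for stabilized first-order
schemes, Du et al.\ \cite{DJLQ21} for exponential time differencing, and Fu et
al.\ \cite{FHQZ25} for a Crank-Nicolson scheme with degenerate mobility. The
second-order backward differentiation formula (BDF2) is harder, because the
older of its two previous values enters with a negative weight. On uniform
grids, Hundsdorfer et al.\ \cite{HRS03} showed that multistep methods of this
kind can still be monotone if they are suitably started. On nonuniform grids,
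Liao et al.\ \cite{LTZ20} obtained the MBP for the fully implicit BDF2 scheme
with constant mobility by a technique called kernel recombination. Hou, Ju and
Qiao \cite{HJQ23} then designed a linear BDF2 scheme for \eqref{prob} and proved
its MBP by the same technique, which Zhang et al.\ \cite{ZFLX25} later applied
to a scalar auxiliary variable scheme. These three MBP results all require
time-step ratios below $1+\sqrt2$. More recently, Dai et al.\ \cite{DLZ26}
enforced the bound in modified BDF schemes by a cut-off, which does not address
the scheme of \cite{HJQ23}.

All earlier proofs of the MBP for variable-step BDF2 that we know use kernel
recombination. One sets $\Psi^k=\Phi^k-\eta\Phi^{k-1}$ with a constant $\eta$
and rewrites the two-step formula as a convolution over all past $\Psi^k$. One
then makes the new kernels positive and decreasing, bounds an associated family
of matrices, optimizes $\eta$, and estimates $\|\Phi^n\|_\infty$ and
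$\|\Psi^n\|_\infty$ together by summing over the history.

We prove the main theorem of \cite{HJQ23} (Theorem~3.1 there) without any of
these steps. Instead we show that the distances $U^n=1\pm\Phi^n$ to the two
bounds satisfy, at every grid point,
\begin{equation}\label{idea}
U^n\ge\frac{U^{n-1}}{1+2K\tau_n},
\end{equation}
where $\tau_n$ is the step size and $K$ bounds the diagonal of the stabilized
spatial operator. This inequality passes from one level to the next through a
single scalar identity, provided that $4K\tau_n\le1+\tau_{n-1}/\tau_n$. This
condition is implied by the hypotheses of \cite{HJQ23} and allows arbitrary
step ratios.

Two ingredients come from earlier work. First, the bound
$\|\Psi^n\|_\infty\le1-\eta$ of \cite{LTZ20,HJQ23} is equivalent to
$U^n\ge\eta U^{n-1}$ for both signs, so \eqref{idea} descends from it. Our
observation is that the pointwise form needs no history, and that $\eta$ is then
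free to vary with the step. Second, we write BDF2 in terms of difference
quotients, as Li and Liao \cite{LL22} did to prove its stability for ordinary
differential equations on arbitrary grids.

Section~2 describes the scheme, and Section~3 contains the whole proof of the
MBP. The next two sections are complements: Section~4 derives the $L^\infty$
error estimate, and Section~5 examines the sharpness of the step size
constraint. Section~6 closes the paper.

\section{The linear BDF2 scheme with nonuniform time steps}

As in \cite{HJQ23}, we present the case of a square domain $\Omega$. For a cube
in $d$ dimensions, replace $4/h^2$ by $2d/h^2$ throughout.

\subsection{The BDF2 formula in terms of difference quotients}

Let $0=t_0<t_1<\dots<t_N=T$, $\tau_n=t_n-t_{n-1}$ and $\tau=\max_n\tau_n$. Put
\[
\theta_1=0,\qquad \gamma_n=\frac{\tau_n}{\tau_{n-1}},\quad
\theta_n=\frac{\gamma_n}{1+\gamma_n}\in(0,1)\quad(2\le n\le N).
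\]
For a sequence $\{V^n\}$ and $n\ge1$, the BDF1 and BDF2 formulas are
\begin{equation}\label{BDF}
F_1^nV=\frac{V^n-V^{n-1}}{\tau_n},\qquad
F_2^nV=(1+\theta_n)F_1^nV-\theta_nF_1^{n-1}V,
\end{equation}
with the convention $F_1^0V=0$. Thus $F_2^1=F_1^1$, and for $n\ge2$ we recover
the form used in \cite{HJQ23},
\[
F_2^nV=\frac{1+2\gamma_n}{\tau_n(1+\gamma_n)}(V^n-V^{n-1})
-\frac{\gamma_n^2}{\tau_n(1+\gamma_n)}(V^{n-1}-V^{n-2}).
\]

\subsection{The discrete Laplacian}

Divide $\Omega$ into $P$ square cells of side $h$, and identify functions on
the cell centers with vectors in $\mathbb R^P$. Inequalities between vectors
and scalar functions of vectors are understood componentwise. We write
$\one=(1,\dots,1)^T$ and $\|V\|_\infty=\max_i|V_i|$. The central difference
Laplacian is
\begin{equation}\label{Dh}
(D_hV)_i=\frac1{h^2}\sum_{j\sim i}(V_j-V_i),
\end{equation}
where $j$ runs over the at most four cells sharing an edge with cell $i$. In
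the periodic case, opposite sides of $\Omega$ are identified.

\subsection{The fully discrete scheme}

Let $f=MF'$ and fix a stabilizing parameter
\begin{equation}\label{S}
S\ge\max_{\rho\in[-1,1]}f'(\rho).
\end{equation}
Since $f(\pm1)=0$, we have $S\ge0$. Define
\[
g(\rho)=S\rho-f(\rho),\qquad
A(V)=SI-\varepsilon^2\operatorname{diag}(M(V))D_h .
\]
Given $\Phi^0$, set $\Phi^{*,1}=\Phi^0$. The scheme of \cite{HJQ23} is
\begin{subequations}\label{scheme}
\begin{align}
\frac{\Phi^{*,n}-\Phi^{n-1}}{\tau_n}+A(\Phi^{n-1})\Phi^{*,n}
&=g(\Phi^{n-1}), &&2\le n\le N,\label{pred}\\
F_2^n\Phi+A(\Phi^{*,n})\Phi^n&=g(\Phi^{*,n}), &&1\le n\le N.\label{corr}
\end{align}
\end{subequations}
For $n=1$, \eqref{corr} is the stabilized BDF1 starting step. Each later step
consists of a BDF1 predictor and a BDF2 corrector.

\section{The discrete maximum bound principle}

Set
\[
L=\max_{\rho\in[-1,1]}M(\rho),\qquad K=S+\frac{4L\varepsilon^2}{h^2},
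\]
and let $\cA$ be the set of matrices $SI-\varepsilon^2\Lambda D_h$, where
$\Lambda$ is diagonal with entries in $[0,L]$. The first lemma is the classical
discrete minimum principle, together with the lower bound that comes with it.

\begin{lemma}\label{lem1}
Let $A\in\cA$ and $a,s>0$. Then $aI+sA$ is invertible, and
\[
(aI+sA)U\ge W\ge0\quad\Longrightarrow\quad U\ge\frac{W}{a+sK}.
\]
\end{lemma}

\begin{proof}
If $U_i$ is the smallest entry of $U$, then $(D_hU)_i\ge0$, so
$(a+sS)U_i\ge W_i\ge0$. Hence $U\ge0$. Now \eqref{Dh} gives
$-D_hU\le4U/h^2$, so $AU\le KU$ and $(a+sK)U\ge W$. Applying this to $\pm U$
with $W=0$ shows that $aI+sA$ has trivial kernel.
\end{proof}

The second lemma takes the place of kernel recombination.

\begin{lemma}\label{lem2}
Assume that
\begin{equation}\label{step}
4\theta_nK\tau_n\le1,\quad\text{that is,}\quad
K\tau_n\le\frac{1+\gamma_n}{4\gamma_n},\qquad 2\le n\le N.
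\end{equation}
Let $m\le N$ and $A_1,\dots,A_m\in\cA$. If $U^0\ge0$ and
$F_2^nU+A_nU^n\ge0$ for $1\le n\le m$, then
\begin{equation}\label{key}
U^n\ge\frac{U^{n-1}}{1+2K\tau_n}\ge0,\qquad 1\le n\le m.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on $n$ and write $\theta=\theta_n$, $z=K\tau_n$. We have
\[
U^{n-1}\ge0,\qquad \theta F_1^{n-1}U\ge-2\theta KU^{n-1}.
\]
For $n=1$ this holds because $\theta=0$, and for $n\ge2$ it is a rearrangement
of \eqref{key} at level $n-1$. Multiplying the hypothesis by $\tau_n$ and using
\eqref{BDF}, we obtain
\[
\big((1+\theta)I+\tau_nA_n\big)U^n\ge(1+\theta-2\theta z)U^{n-1}
\ge\frac{1+\theta+z}{1+2z}\,U^{n-1}.
\]
The last inequality follows from $4\theta z\le1$ and the identity
\[
(1+\theta-2\theta z)(1+2z)=1+\theta+z+z(1-4\theta z).
\]
Lemma~\ref{lem1} with $a=1+\theta$ and $s=\tau_n$ now gives \eqref{key}.
\end{proof}

\begin{theorem}\label{thmMBP}
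Assume \eqref{S} and \eqref{step}. If $\|\Phi^0\|_\infty\le1$, then the scheme
\eqref{scheme} is uniquely solvable, and
\[
\|\Phi^{*,n}\|_\infty\le1,\qquad\|\Phi^n\|_\infty\le1,\qquad 1\le n\le N.
\]
\end{theorem}

\begin{proof}
By \eqref{S}, $g$ is nondecreasing on $[-1,1]$, and $g(\pm1)=\pm S$. Therefore
$\|V\|_\infty\le1$ implies
\[
A(V)\in\cA,\qquad A(V)\one=S\one,\qquad S\one\pm g(V)\ge0 .
\]
Let $m\ge1$ and suppose that the assertion holds at all levels $n<m$. Put
$U^n=\one\pm\Phi^n$, with either sign. If $m=1$, then $\Phi^{*,m}=\Phi^0$. If
$m\ge2$, then \eqref{pred} reads
\[
\big(I+\tau_mA(\Phi^{m-1})\big)(\one\pm\Phi^{*,m})
=U^{m-1}+\tau_m\big(S\one\pm g(\Phi^{m-1})\big)\ge0,
\]
and Lemma~\ref{lem1} applies. In both cases $\Phi^{*,m}$ is uniquely determined
and $\|\Phi^{*,m}\|_\infty\le1$. By Lemma~\ref{lem1} again, \eqref{corr}
determines $\Phi^m$ uniquely, and it reads
\[
F_2^nU+A(\Phi^{*,n})U^n=S\one\pm g(\Phi^{*,n})\ge0,\qquad 1\le n\le m.
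\]
Lemma~\ref{lem2} gives $U^m\ge0$ for both signs, that is,
$\|\Phi^m\|_\infty\le1$.
\end{proof}

In \cite{HJQ23} one chooses a ratio bound $\gamma_*\in[1,1+\sqrt2)$ and sets
\[
\eta_*=\frac{2\gamma_*^2}{(1+\gamma_*)^2},\qquad
\cG(\gamma_*)=\frac{(1+2\gamma_*-\gamma_*^2)^2}{4\gamma_*^2(1+\gamma_*)} .
\]
The main theorem of that paper is the following special case of
Theorem~\ref{thmMBP}.

\begin{corollary}[{\cite[Theorem 3.1]{HJQ23}}]\label{cor}
Assume \eqref{S} and $K\tau_1\le(1-\eta_*)/\eta_*$, and suppose that
$\gamma_n\le\gamma_*$ and $K\tau_n\le\cG(\gamma_*)$ for $2\le n\le N$. If
$\|\Phi^0\|_\infty\le1$, then $\|\Phi^n\|_\infty\le1$ for $1\le n\le N$.
\end{corollary}

\begin{proof}
Since $\gamma_*\ge1$ and $0\le(\gamma_*-1)^2<2$, we have
\[
4\theta_nK\tau_n\le\frac{4\gamma_*}{1+\gamma_*}\,\cG(\gamma_*)
=\frac{\big(2-(\gamma_*-1)^2\big)^2}{\gamma_*(1+\gamma_*)^2}\le1 .
\]
Thus \eqref{step} holds. The condition on $\tau_1$ is not needed.
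\end{proof}

\begin{remark}
Condition \eqref{step} holds on every time grid with $K\tau\le1/4$. If the
ratios are at most $\gamma_*$, the admissible bounds on $K\tau_n$ compare as
follows.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|c|c|c|}\hline
$\gamma_*$ & $1$ & $3/2$ & $2$ & $1+\sqrt2$ & $\infty$\\ \hline
\cite[Theorem 3.1]{HJQ23} & $1/2$ & $49/360$ & $1/48$ & -- & --\\ \hline
Theorem~\ref{thmMBP} above & $1/2$ & $5/12$ & $3/8$ & $\sqrt2/4$ & $1/4$\\ \hline
\end{tabular}
\end{center}
\end{remark}

\begin{remark}
The convention $\gamma_*\ge1$ is fixed in \cite{HJQ23} before the theorem is
stated. Corollary~\ref{cor} also holds for $0<\gamma_*<1$, where the steps must
shrink geometrically. To see this, run the proof of Lemma~\ref{lem2} with the
claim $U^n\ge\eta_*U^{n-1}\ge0$ in place of \eqref{key}. For $n=1$ the claim
follows from Lemma~\ref{lem1} and the condition on $\tau_1$. For $n\ge2$ the
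required scalar inequality is
$1+\theta-\theta\gamma_n(\eta_*^{-1}-1)\ge\eta_*(1+\theta+z)$, that is,
\[
z\le\frac{1-\eta_*}{\eta_*^2}\,p(\gamma_n),\qquad
p(\gamma)=\frac{(1+2\gamma)\eta_*-\gamma^2}{1+\gamma}.
\]
It holds because $(1-\eta_*)\eta_*^{-2}p(\gamma_*)=\cG(\gamma_*)$ and, since
$\eta_*\le\gamma_*$,
\[
p(\gamma)-p(\gamma_*)=(\gamma_*-\gamma)\,
\frac{\gamma+\gamma_*+\gamma\gamma_*-\eta_*}{(1+\gamma)(1+\gamma_*)}\ge0,
\qquad 0<\gamma\le\gamma_* .
\]
\end{remark}

\section{Error analysis in the $L^\infty$ norm}

The $L^\infty$ error estimates of \cite{LTZ20,HJQ23} use kernel recombination a
second time, along with a Gr\"onwall inequality based on complementary
convolution kernels. Since Lemma~\ref{lem2} is a comparison principle, we can
instead compare the error with a scalar sequence.

Let $\Phi(t)$ be the restriction of the exact solution $\phi(\cdot,t)$ to the
grid, and put $e^n=\Phi^n-\Phi(t_n)$ and $e^{*,n}=\Phi^{*,n}-\Phi(t_n)$. The
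constants $C$ and $C_1$ may depend on $\phi$, $M$, $S$, $\varepsilon$, $\Omega$
and $T$, but not on $h$ or on the time grid.

\begin{theorem}\label{thmErr}
Let $\phi\in W^{3,\infty}(0,T;L^\infty(\Omega))\cap
L^\infty(0,T;W^{4,\infty}(\Omega))$ solve \eqref{prob} with $|\phi|\le1$, and
let $\Phi^0=\Phi(0)$. Under \eqref{S} and \eqref{step},
\begin{equation}\label{err}
\|e^n\|_\infty\le C_1\exp(C_1t_n)\big(t_n(\tau^2+h^2)+2\tau\tau_1\big),
\qquad 1\le n\le N.
\end{equation}
\end{theorem}

\begin{proof}
We begin with consistency. Taylor expansion gives $D_h\Phi-\Delta\phi=O(h^2)$,
except in cells along a Neumann boundary. There each boundary edge contributes
an additional term $\pm\frac h{24}\partial_\nu^3\phi$, evaluated at its
midpoint, where $\nu$ is the normal. Differentiating \eqref{prob} in the
direction $\nu$ and using $\partial_\nu\phi=0$ gives
$M(\phi)\partial_\nu^3\phi=0$ on the sides of $\Omega$. Hence
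$M(\Phi)(D_h\Phi-\Delta\phi)=O(h^2)$ and $D_h\Phi=O(1)$ in every cell. As $M$
and $g$ are Lipschitz on $[-1,1]$, it follows that for $\|V\|_\infty\le1$,
\begin{equation}\label{cons}
\|\Phi_t(t)+A(V)\Phi(t)-g(V)\|_\infty\le C\big(\|V-\Phi(t)\|_\infty+h^2\big).
\end{equation}
By the interpolation remainder formula, $F_1^n$ applied to the exact values
approximates $\Phi_t(t_n)$ within $C\tau_n$. For $n\ge2$, $F_2^n$ does so
within $C\tau_n(\tau_n+\tau_{n-1})$.

Theorem~\ref{thmMBP} allows us to use \eqref{cons} with $V=\Phi^{n-1}$ and with
$V=\Phi^{*,n}$. From \eqref{pred} we get, for $n\ge2$,
\[
\big\|\big(I+\tau_nA(\Phi^{n-1})\big)e^{*,n}\big\|_\infty\le
R_n:=\|e^{n-1}\|_\infty+C\tau_n\big(\|e^{n-1}\|_\infty+\tau_n+h^2\big).
\]
Lemma~\ref{lem1}, applied to $R_n\one\pm e^{*,n}$, gives
$\|e^{*,n}\|_\infty\le R_n$. Also $\|e^{*,1}\|_\infty\le C\tau_1$. By
\eqref{corr}, the residual $r^n=F_2^ne+A(\Phi^{*,n})e^n$ therefore satisfies
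\begin{equation}\label{res}
\|r^1\|_\infty\le C_1(\tau_1+h^2),\qquad
\|r^n\|_\infty\le C_1\big(\|e^{n-1}\|_\infty+\tau^2+h^2\big)\quad(n\ge2).
\end{equation}

Define an increasing scalar sequence by
\[
w^0=0,\qquad F_1^nw=C_1\big(w^{n-1}+\tau^2+h^2+2^{1-n}\tau_1\big).
\]
Then $F_2^1w\ge C_1(\tau_1+h^2)$, and for $n\ge2$,
\begin{align*}
F_2^nw&=C_1\big(w^{n-1}+\theta_n(w^{n-1}-w^{n-2})+\tau^2+h^2
+(1-\theta_n)2^{1-n}\tau_1\big)\\
&\ge C_1(w^{n-1}+\tau^2+h^2).
\end{align*}
Suppose that $\|e^n\|_\infty\le w^n$ for $0\le n<m$, which is true for $m=1$.
By \eqref{res}, the vectors $U^n=w^n\one\pm e^n$ satisfy $U^0=0$ and
\[
F_2^nU+A(\Phi^{*,n})U^n=(F_2^nw+Sw^n)\one\pm r^n\ge0,\qquad 1\le n\le m.
\]
Lemma~\ref{lem2} gives $\|e^m\|_\infty\le w^m$, so this bound holds for every
$m$. Finally, the recursion for $w^n$ and $1+C_1\tau_k\le\exp(C_1\tau_k)$ yield
\[
w^n\le C_1\exp(C_1t_n)\sum_{k=1}^n\tau_k\big(\tau^2+h^2+2^{1-k}\tau_1\big),
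\]
and \eqref{err} follows.
\end{proof}

\begin{remark}
Theorem~\ref{thmErr} extends the rate $O(\tau^2+h^2)$ of
\cite[Theorem~4.3]{HJQ23} to arbitrary ratios, without the factors
$(1-\eta_*)^{-1}$ that appear there. The term $2\tau\tau_1$ comes from the
first-order starting step. The geometric damping of the starting error,
represented above by $2^{1-n}$, was observed for ordinary differential
equations in \cite{LL22}.
\end{remark}

\section{Sharpness of the step size constraint}

On a uniform grid, \eqref{step} reads $K\tau\le1/2$. This threshold is familiar
from the monotonicity theory of BDF2 (see \cite{HRS03}): beyond it, the
characteristic roots for $y'=-Ky$ are no longer real. The same obstruction is
present in the scheme \eqref{scheme}.

\begin{proposition}
Let $M\equiv1$ and $S=2$, and use uniform steps of size $\tau>1/4$. Then there
are a constant initial value in $(-1,1)$ and a number of steps $m$ such that
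$\|\Phi^m\|_\infty>1$.
\end{proposition}

\begin{proof}
Take $\Phi^0=(1-\delta)\one$. All iterates are constant in space, say
$\Phi^n=(1-u^n)\one$ and $\Phi^{*,n}=(1-u^{*,n})\one$. With
$q(u)=2-g(1-u)=3u^2-u^3$, the scheme becomes
\[
(1+2\tau)u^{*,n}=u^{n-1}+\tau q(u^{n-1}),\qquad F_2^nu+2u^n=q(u^{*,n}).
\]
Thus $u^n$ and $u^{*,n}$ are polynomials in $\delta$ vanishing at $\delta=0$.
For each fixed $n$ we have $u^n=\delta y_n+O(\delta^2)$, where $y_0=1$ and
\[
(3+4\tau)y_n-4y_{n-1}+y_{n-2}=0,\qquad n\ge2.
\]
The discriminant $4-16\tau$ is negative, so
$y_n=b\lambda^n\cos(n\omega+\alpha)$ with $b,\lambda>0$ and $0<\omega<\pi$.
The increasing sequence $n\omega+\alpha$ cannot jump over an open interval of
length $\pi$, so $y_m<0$ for some $m$. Then $u^m<0$ for small $\delta>0$.
\end{proof}

In this example $4\theta_nK\tau_n=4\tau(1+2\varepsilon^2/h^2)$ for $n\ge2$,
which can be made arbitrarily close to $1$. Hence Theorem~\ref{thmMBP} becomes
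false if the bound $4\theta_nK\tau_n\le1$ is replaced by
$4\theta_nK\tau_n\le c$ with any constant $c>1$. We do not claim that
\eqref{step} is necessary for each individual grid or choice of parameters.

\section{Concluding remarks}

The MBP of the linear BDF2 scheme follows from the discrete minimum principle
and the two-level inequality \eqref{key}. The same inequality gives
second-order convergence in the $L^\infty$ norm, and neither result needs a
bound on the time-step ratios. We have not revisited the $H^1$ error estimate
and the energy stability proved for constant mobility in
\cite[Theorems 4.1 and 4.2]{HJQ23}. Their proofs use the ratio bound in a
separate quadratic inequality, and we make no claim about them for larger
ratios.

\end{document}
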